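\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}

\title{\bf A short proof of fast mixing for the Metropolis-adjusted Langevin algorithm on nonconvex targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Metropolis-adjusted Langevin algorithm (MALA) is a standard tool for sampling from a density $\pi\propto e^{-U}$ on $\R^d$. For possibly nonconvex $U$, Mangoubi and Vishnoi bounded its warm-start mixing time in terms of the Cheeger constant $\psi_\pi$, the tails of $\pi$, and the derivatives of $U$ of orders two to four, reaching $\tilde O(d^{2/3}\psi_\pi^{-2})$ steps. Their proof, like the later ones that lower the exponent to $1/2$, combines a long estimate of the acceptance probability with a conductance argument. We prove their theorem in about two pages. The proof needs only a bound on the Hessian, gives the exponent $1/2$ with explicit constants, and applies to the chain without lazy steps.

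The new ingredient is a rotation that carries a proposed move to its reverse. Along this rotation, the derivative of the energy is a single bilinear form in two vectors, which at equilibrium are independent Gaussians. One change of variables then bounds the acceptance probability.
\end{abstract}

\tableofcontents

\section{Introduction}

Many computations in statistics and machine learning require samples from a high-dimensional density that is known only up to normalization and is not log-concave. We study this task in the following form.

\begin{problem}
Let $\pi\propto e^{-U}$ be a probability density on $\R^d$. Using evaluations of $U$ and $\nabla U$, turn a random starting point $X_0$ into a point whose law is within $\epsilon$ of $\pi$ in total variation.
\end{problem}

From a point $x$, MALA proposes $y=x+\eta V-\frac{\eta^2}{2}\nabla U(x)$ with $V\sim N(0,I_d)$, and accepts or rejects $y$ by the Metropolis--Hastings rule. The number of steps needed scales as $\eta^{-2}$ so long as proposals are usually accepted. The difficulty is to show that they still are when $\eta$ is much larger than $d^{-1/2}$. The main theorem of Mangoubi and Vishnoi \cite[Theorem 5.1]{MV} allows $\eta$ up to about $d^{-1/3}$, without convexity.

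\paragraph{Our contributions.}
We give a short, self-contained proof of that theorem. What we prove is stronger (Theorem \ref{thm:main}): $\eta$ may be as large as about $d^{-1/4}$, and nothing is assumed about tails or about third and fourth derivatives. This rate is not new. Chen and Gatmiry \cite{CG} obtained it for the lazy chain, and our contribution is the proof.

The proof has two parts. The first, which is new as far as we know, bounds the acceptance probability by means of an exact identity (Section \ref{sec:accept}). It requires no expansion of the energy error, no comparison with Hamiltonian or Langevin dynamics, and no estimate on the size of $\nabla U$. The second part adapts a smoothing inequality of Andrieu and Power \cite{AP}, which we reprove, to get a one-step recursion for the $\chi^2$-divergence (Sections \ref{sec:variance} and \ref{sec:proof}). This replaces the conductance method. Apart from calculus and basic probability, the only outside fact we use is the coarea inequality, through Cheeger's inequality. The separate result of \cite{MV} on constrained optimization is not treated here.

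\section{Previous results}

\paragraph{Previous results for MALA.}
For strongly log-concave targets, Dwivedi, Chen, Wainwright and Yu \cite{DCWY} proved a mixing bound linear in $d$. Mangoubi and Vishnoi \cite{MV} reached $d^{2/3}$ by viewing the proposal as a leapfrog step and comparing it with Hamilton's equations. They estimate the potential and kinetic energy errors term by term on a good set, and then bound the probability of leaving that set. Chewi et al.\ \cite{Chewi} reached $d^{1/2}$ for strongly log-concave targets by comparison with the Langevin diffusion. Wu, Schmidler and Chen \cite{WSC} improved the dependence on the condition number and proved a matching lower bound.

The closest work, and the simplest earlier proof known to us that covers nonconvex targets, is that of Chen and Gatmiry \cite{CG}. They expand the energy error and bound its high moments by integrating by parts in position and velocity together, with the help of four auxiliary moment lemmas. They then bound the $s$-conductance of the lazy chain and apply the theorem of Lov\'asz and Simonovits \cite{LS}. Recently Qin \cite{Qin} bounded the moments of the rejection probability without convexity, using Girsanov's theorem and a forward--backward decomposition of the diffusion. Our Lemma \ref{lem:accept} does the job of these estimates. Table \ref{tab} compares the mixing proofs.

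\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|c|l|l|}
\hline
 & Potential & Steps & Acceptance bound via & Mixing bound via\\
\hline
\cite{MV} & nonconvex & $d^{2/3}$ & Hamiltonian dynamics & conductance\\
\cite{Chewi} & strongly convex & $d^{1/2}$ & stochastic calculus & $s$-conductance\\
\cite{WSC} & convex & $d^{1/2}$ & Hamiltonian dynamics & $s$-conductance\\
\cite{CG} & nonconvex & $d^{1/2}$ & expansion, integration by parts & $s$-conductance\\
this paper & nonconvex & $d^{1/2}$ & one rotation & variance recursion\\
\hline
\end{tabular}
\caption{Warm-start analyses of MALA. The step counts omit logarithms and the smoothness and isoperimetric constants. Only \cite{MV} uses third and fourth derivatives.}\label{tab}
\end{table}

\paragraph{Previous results behind our techniques.}
Rotating a vector against an independent Gaussian is the device of the Maurey--Pisier proof of Gaussian concentration \cite{Pisier}. The idea of controlling how a flow distorts a density through the rate of distortion at time zero goes back to Cruzeiro \cite{Cruzeiro}; see also \cite[Section 2]{DG}. What we add is a flow suited to the Metropolis ratio, and the cancellation in Lemma \ref{lem:identity}.

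Andrieu and Power \cite{AP} transfer a Poincar\'e inequality from $\pi$ to a Markov chain by smoothing the test function, and apply this to random walk Metropolis and to chains that dominate a ball walk. Lemma \ref{lem:variance} is the computation in the proof of their Theorem 2, written for two functions instead of one. The second function lets us work with the variance lost in one step, as in Fill \cite{Fill}, so that laziness is not needed. At our step sizes MALA need not have a spectral gap of order $\eta^2\psi_\pi^2$ \cite{Qin}. We therefore allow an additive error, as in the theory of weak Poincar\'e inequalities \cite{RW,ALPW}.

\section{Algorithm}

Fix a step size $\eta>0$. For $x,y\in\R^d$ put
\[
v(x,y):=\frac{y-x}{\eta}+\frac{\eta}{2}\nabla U(x),\qquad
\mathcal{E}(x,y):=U(x)+\frac12\|v(x,y)\|^2 .
\]
Thus $v(x,y)$ is the value of $V$ for which $y$ is proposed from $x$. If $q(x,y)$ denotes the proposal density, then $\pi(x)q(x,y)\propto e^{-\mathcal{E}(x,y)}$, and so the Metropolis--Hastings acceptance probability is
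\begin{equation}\label{eq:a}
a(x,y):=\min\big(1,\;e^{\mathcal{E}(x,y)-\mathcal{E}(y,x)}\big).
\end{equation}

\begin{algorithm}[h]
\caption{MALA}\label{alg}
\textbf{input:} oracles for $U$ and $\nabla U$, step size $\eta$, starting point $X_0$\\
\textbf{output:} the chain $X_0,X_1,X_2,\dots$
\begin{algorithmic}[1]
\For{$i=0,1,2,\dots$}
\State Draw a fresh $V_i\sim N(0,I_d)$ and put $Y_i=X_i+\eta V_i-\frac{\eta^2}{2}\nabla U(X_i)$.
\State With probability $a(X_i,Y_i)$ put $X_{i+1}=Y_i$. Otherwise put $X_{i+1}=X_i$.
\EndFor
\end{algorithmic}
\end{algorithm}

The transition kernel $K$ of this chain is reversible with respect to $\pi$, because $\pi(x)q(x,y)a(x,y)$ is symmetric. A leapfrog step from $x$ to $y$ ends with velocity $-v(y,x)$, so $\mathcal{E}(y,x)-\mathcal{E}(x,y)$ is its energy error, and Algorithm \ref{alg} is Algorithm 1 of \cite{MV}.\footnote{The exponent of the acceptance probability is printed in \cite{MV} with the opposite sign. The text there specifies the Metropolis--Hastings rule, which is \eqref{eq:a}.}

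\section{Assumptions and notation}

\subsection{Smoothness}
\begin{assumption}[$M>0$]\label{ass}
$U$ is twice continuously differentiable, and $\|\nabla^2U(x)\|_{\mathrm{op}}\le M$ for every $x\in\R^d$.
\end{assumption}

\subsection{The Cheeger constant}
For a Borel set $S$, let $S_s$ be the set of points within distance $s$ of $S$, and put
\[
\pi^+(S):=\liminf_{s\downarrow0}\frac{\pi(S_s)-\pi(S)}{s},\qquad
\psi_\pi:=\inf_{0<\pi(S)<1/2}\frac{\pi^+(S)}{\pi(S)} .
\]
Throughout, $\psi$ is any number with $0<\psi\le\psi_\pi$. In \cite{MV} the $\liminf$ stands outside the infimum. That can only decrease the constant, so their constant, whenever it is positive, is a valid choice of $\psi$. We use two standard facts, whose short proofs are in Appendix \ref{app}.

\begin{lemma}\label{lem:cheeger}
Under Assumption \ref{ass}:
\begin{enumerate}
\item[(a)] (Cheeger's inequality \cite{Cheeger}) $\Var_\pi(g)\le 4\psi^{-2}\int\|\nabla g\|^2\,\dd\pi$ for every bounded $C^1$ function $g$ with bounded gradient.
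\item[(b)] $\psi\le2\sqrt M$.
\end{enumerate}
\end{lemma}

\subsection{Other notation}
We write $\mathcal{L}(\cdot)$ for the law of a random variable. The start is \emph{$\beta$-warm} if $\mathcal{L}(X_0)\le\beta\pi$ as measures. The norm $\|\cdot\|$ is Euclidean, and $\|\cdot\|_\pi$ is the norm of $L^2(\pi)$. The letters $X,V,W,Y$ without subscripts describe one proposal made at equilibrium, together with an auxiliary vector $W$:
\[
X\sim\pi\ \text{ and }\ V,W\sim N(0,I_d)\ \text{ are independent},\qquad Y:=X+\eta V-\tfrac{\eta^2}{2}\nabla U(X).
\]
Since $\pi$ denotes the target, we write $T=3.14\ldots$ for the angle of a half turn.

\section{Main results}

\subsection{Main theorem for sampling}

\begin{theorem}[sampling]\label{thm:main}
Let $U$ satisfy Assumption \ref{ass}, let $X_0$ be $\beta$-warm, and let $0<\epsilon<1$. Put
\[
k:=\left\lceil\log\frac{13\,M\sqrt d\,\beta^2}{\psi^2\epsilon^2}\right\rceil .
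\]
For every step size $0<\eta\le(e\,kM\sqrt d)^{-1/2}$, the chain of Algorithm \ref{alg} satisfies
\[
\|\mathcal{L}(X_i)-\pi\|_{\mathrm{TV}}\le\epsilon\qquad\text{for all}\quad i\ge\mathcal{I}:=\frac{80}{\eta^2\psi^2}\log\frac\beta\epsilon .
\]
\end{theorem}

\noindent
By Lemma \ref{lem:cheeger}(b), $k$ is a positive integer. At the largest allowed step size the cost is $\tilde O(M\sqrt d\,\psi^{-2})$ evaluations of $U$ and $\nabla U$.

\subsection{Application to the theorem of Mangoubi and Vishnoi}

\begin{corollary}[Theorem 5.1 of \cite{MV}]\label{cor}
Let $\nabla U$ be $M$-Lipschitz. Assume also the bounds on $\nabla^3U$ and $\nabla^4U$ with constants $C_3,C_4$, and the tail bound with rate $\mathsf a$, from \cite[Assumptions 1 and 2]{MV}. From a $\beta$-warm start, and for every
\begin{equation}\label{eq:MV}
\eta\le\tilde O\Big(\min\big(C_3^{-1/3}d^{-1/6},\,d^{-1/3},\,C_4^{-1/4}\big)\,\min(1,M^{-1/2})\,[\log\log(1/\mathsf a)]^{-1}\Big),
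\end{equation}
we have $\|\mathcal{L}(X_i)-\pi\|_{\mathrm{TV}}\le\epsilon$ for all $i\ge\mathcal I$, where $\mathcal I=O\big((\eta^{-1}+\eta M)^{2}\psi^{-2}\log(\beta/\epsilon)\big)$.\footnote{In \cite{MV} the factor $\eta^{-1}+\eta M$ is printed with exponent $-2$, which would make $\mathcal I$ tend to $0$ with $\eta$. Their Lemma 11.2 and their stated count $d^{2/3}\psi_\pi^{-2}\log(\beta/\epsilon)$ show that $+2$ is meant.}
\end{corollary}

\begin{proof}
The hypotheses imply Assumption \ref{ass}. Up to logarithmic factors, the bound \eqref{eq:MV} is at most $d^{-1/3}M^{-1/2}\le d^{-1/4}M^{-1/2}$. So Theorem \ref{thm:main} applies, and $\eta^{-2}\le(\eta^{-1}+\eta M)^2$.
\end{proof}

\begin{remark}
Nothing is lost in the logarithms. The rule abbreviated by \eqref{eq:MV} is written out in \cite[Sections 7 and 12]{MV}. For $\epsilon\le1/e$ and a small enough implied constant, it requires $\eta\le\frac13d^{-1/3}M^{-1/2}\alpha^{-1}$, where $\alpha\ge\max(1,\log(\mathcal I\beta/\epsilon))$. Then $\mathcal I\ge13M\sqrt d\,\psi^{-2}\ge1$, so $k\le1+2\alpha\le3\alpha^2$. Hence $\eta^2\le(3kM\sqrt d)^{-1}$, which is within the range of Theorem \ref{thm:main}.
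\end{remark}

\section{Technical overview}

\paragraph{Bounding the acceptance probability.}
By \eqref{eq:a}, we must compare the energy of the move $x\to y$ with that of the move $y\to x$. We join the two by holding the midpoint fixed and turning the increment through a half turn, with the auxiliary vector $W$ supplying the direction. All terms in the derivative of the energy cancel except one, which at time zero is $-\frac{\eta^2}{4}V^\top\nabla^2U(X)W$. Since $V$ and $W$ are independent, its size is at most of order $\eta^2M\sqrt d$, whereas a quadratic form in $V$ could be of order $\eta^2Md$. At later times the rotated point no longer has the equilibrium law. But until the energy has risen by $1$, the density has fallen by at most a factor $e$, so the estimate at time zero is enough.

\paragraph{Bounding the mixing time.}
Let $f$ be the density of the current state with respect to $\pi$. One step lowers $\Var_\pi(f)$ by at least $\E[a(X,Y)(f(Y)-Kf(X))^2]$. The acceptance bound lets us remove the weight $a$, at the cost of a factor $e$ and a small additive error. What remains involves only the Gaussian proposal, and Cheeger's inequality bounds it below by a multiple of $\eta^2\psi^2\Var_\pi(Kf)$.

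\section{Bounding the acceptance probability}\label{sec:accept}

The triple $Z:=(X,Y,W)$ has density $\rho\propto e^{-\mathcal{H}}$ on $\R^{3d}$, where
\[
\mathcal{H}(x,y,w):=U(x)+\tfrac12\|v(x,y)\|^2+\tfrac12\|w\|^2 .
\]
Given $z=(x,y,w)$, put $m=(x+y)/2$ and $u=(y-x)/\eta$, and define
\[
u_t:=u\cos t+w\sin t,\qquad w_t:=w\cos t-u\sin t,
\]
\[
z_t=(x_t,y_t,w_t):=\big(m-\tfrac\eta2u_t,\;m+\tfrac\eta2u_t,\;w_t\big).
\]
In the linear coordinates $(m,u,w)$ the map $z\mapsto z_t$ is a rotation, so it preserves Lebesgue measure. We have $z_0=z$ and $z_T=(y,x,-w)$. Therefore
\begin{equation}\label{eq:swap}
a(x,y)=\min\big(1,\;e^{\mathcal{H}(z)-\mathcal{H}(z_T)}\big).
\end{equation}

\begin{lemma}[energy identity]\label{lem:identity}
We have $\frac{\dd}{\dd t}\mathcal{H}(z_t)=D(z_t)$, where
\[
D(x,y,w):=-\tfrac{\eta^2}{4}\,v(x,y)^\top\nabla^2U(x)\,w .
\]
\end{lemma}

\begin{proof}
Write $v_t:=v(x_t,y_t)=u_t+\frac\eta2\nabla U(x_t)$. Since $\dot u_t=w_t$, $\dot w_t=-u_t$ and $\dot x_t=-\frac\eta2w_t$,
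\[
\frac{\dd}{\dd t}\mathcal{H}(z_t)=-\tfrac\eta2\nabla U(x_t)^\top w_t+v_t^\top\Big(w_t-\tfrac{\eta^2}{4}\nabla^2U(x_t)w_t\Big)-u_t^\top w_t .
\]
The terms without the Hessian add up to $\big(v_t-u_t-\frac\eta2\nabla U(x_t)\big)^\top w_t=0$.
\end{proof}

\begin{lemma}[acceptance probability]\label{lem:accept}
Under Assumption \ref{ass}, for every $\eta>0$ and every integer $k\ge1$,
\[
\delta:=\mathbb{P}\big(a(X,Y)<1/e\big)\le e\,\big(k\eta^2M\sqrt d\big)^{2k}.
\]
\end{lemma}

\begin{proof}
Fix $z=(x,y,w)$ with $a(x,y)<1/e$. By \eqref{eq:swap} there is a first time $\tau\le T$ at which $\mathcal{H}(z_\tau)=\mathcal{H}(z)+1$. Lemma \ref{lem:identity} and H\"older's inequality give
\[
1=\Big(\int_0^\tau D(z_t)\,\dd t\Big)^{2k}\le T^{2k-1}\int_0^\tau D(z_t)^{2k}\,\dd t .
\]
For $t\le\tau$ we have $\mathcal{H}(z_t)\le\mathcal{H}(z)+1$, that is, $\rho(z)\le e\rho(z_t)$. Hence
\[
\rho(z)\le e\,T^{2k-1}\int_0^TD(z_t)^{2k}\rho(z_t)\,\dd t .
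\]
Integrate the left side over all such $z$, and the nonnegative right side over all of $\R^{3d}$. Since $z\mapsto z_t$ preserves Lebesgue measure for each $t$, we get
\begin{equation}\label{eq:delta}
\delta\le e\,T^{2k}\,\E\big[D(Z)^{2k}\big].
\end{equation}

Given $X$ and $V$, the variable $D(Z)=-\frac{\eta^2}{4}V^\top\nabla^2U(X)W$ is a centered Gaussian with standard deviation at most $\frac14\eta^2M\|V\|$. A standard normal $N$ has $\E N^{2k}=1\cdot3\cdots(2k-1)\le k^k$ by the AM--GM inequality, and $\E\|V\|^{2k}\le d^k\,\E N^{2k}$ by Jensen's inequality. So $\E[D(Z)^{2k}]\le(k\eta^2M\sqrt d/4)^{2k}$. Substitute this in \eqref{eq:delta} and use $T<4$.
\end{proof}

\section{Bounding the variance in terms of the Cheeger constant}\label{sec:variance}

The next lemma concerns only the proposal. Its proof follows \cite[Theorem 2]{AP}. Put
\[
L:=\eta^{-1}+\tfrac12\eta M,\qquad A:=1+4L^2\psi^{-2}.
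\]

\begin{lemma}[smoothing]\label{lem:variance}
Under Assumption \ref{ass}, all bounded measurable $f,g:\R^d\to\R$ satisfy
\[
\Var_\pi(g)\le A\;\E\big[(f(Y)-g(X))^2\big].
\]
\end{lemma}

\begin{proof}
Let $Y^x:=x+\eta V-\frac{\eta^2}{2}\nabla U(x)$, and let $h(x)$ and $\sigma(x)$ be the mean and standard deviation of $f(Y^x)$. Differentiating the Gaussian density in $h(x)=\int f(y)q(x,y)\,\dd y$, and using $\E V=0$, we see that $h$ is $C^1$ with
\[
\nabla h(x)=\Big(\eta^{-1}I_d-\tfrac\eta2\nabla^2U(x)\Big)\,\E\big[(f(Y^x)-h(x))\,V\big].
\]
By Cauchy--Schwarz, the inner product of this expectation with any unit vector is at most $\sigma(x)$. Thus $\|\nabla h(x)\|\le L\sigma(x)$. The triangle inequality, Lemma \ref{lem:cheeger}(a) and Cauchy--Schwarz now give
\[
\sqrt{\Var_\pi(g)}\le\sqrt{\Var_\pi(h)}+\|h-g\|_\pi\le\frac{2L}{\psi}\|\sigma\|_\pi+\|h-g\|_\pi\le\sqrt A\,\Big(\|\sigma\|_\pi^2+\|h-g\|_\pi^2\Big)^{1/2}.
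\]
Finally, $\sigma(x)^2+(h(x)-g(x))^2=\E[(f(Y^x)-g(x))^2]$ for every $x$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f_0:\R^d\to[0,\beta]$ be the density of $X_0$ with respect to $\pi$. By reversibility, the density of $X_i$ is $f_i:=K^if_0$, which also takes values in $[0,\beta]$. Put $\chi_i:=\Var_\pi(f_i)$. Then $\chi_0\le\int f_0^2\,\dd\pi\le\beta$, and
\[
\|\mathcal{L}(X_i)-\pi\|_{\mathrm{TV}}=\tfrac12\int|f_i-1|\,\dd\pi\le\tfrac12\sqrt{\chi_i}.
\]
So it suffices to show that $\chi_i\le4\epsilon^2$ for $i\ge\mathcal I$.

\medskip\noindent\textbf{Bounding the progress in one step.}
Since $\pi$ is invariant and $K(x,\dd y)\ge a(x,y)q(x,y)\,\dd y$,
\begin{align*}
\chi_i-\chi_{i+1}=\int\big(K(f_i^2)-(Kf_i)^2\big)\dd\pi
&=\iint\big(f_i(y)-f_{i+1}(x)\big)^2K(x,\dd y)\,\pi(\dd x)\\
&\ge\E\big[a(X,Y)\,(f_i(Y)-f_{i+1}(X))^2\big].
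\end{align*}
Apply Lemma \ref{lem:variance} with $f=f_i$ and $g=f_{i+1}$, and split the expectation according to whether $a(X,Y)\ge1/e$. This gives
\[
\chi_{i+1}\le A\,\E\big[(f_i(Y)-f_{i+1}(X))^2\big]\le eA\,(\chi_i-\chi_{i+1})+A\beta^2\delta .
\]
Rearranging, $\chi_{i+1}-A\beta^2\delta\le\big(1-\frac{1}{1+eA}\big)(\chi_i-A\beta^2\delta)$. By induction,
\begin{equation}\label{eq:final}
\chi_i\le\beta\,e^{-i/(1+eA)}+A\beta^2\delta\qquad\text{for all }i\ge0 .
\end{equation}

\medskip\noindent\textbf{Substituting the parameters.}
We have $\eta^2M\le1$. So $L\le\frac32\eta^{-1}$, and $\eta\psi\le2$ by Lemma \ref{lem:cheeger}(b). It follows that $A\le13(\eta\psi)^{-2}$ and $1+eA\le40(\eta\psi)^{-2}$. For $i\ge\mathcal I$, the first term of \eqref{eq:final} is therefore at most $\beta(\epsilon/\beta)^2\le\epsilon^2$.

For the second term, use Lemma \ref{lem:accept}, the hypothesis $k\eta^2M\sqrt d\le1/e$, and $k\le e^{k-1}$:
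\[
\delta\le e\cdot k\eta^2M\sqrt d\cdot e^{-(2k-1)}\le\eta^2M\sqrt d\;e^{1-k}.
\]
By the choice of $k$, we get $A\beta^2\delta\le13M\sqrt d\,\beta^2\psi^{-2}e^{1-k}\le e\,\epsilon^2$. Thus $\chi_i\le(1+e)\epsilon^2\le4\epsilon^2$.
\end{proof}

\begin{remark}
Suppose $F\ge M$ bounds the Frobenius norm of $\nabla^2U$ everywhere. Jensen's inequality in an eigenbasis gives $\E\|\nabla^2U(x)V\|^{2k}\le F^{2k}k^k$, so $F$ can replace $M\sqrt d$ in Lemma \ref{lem:accept} and Theorem \ref{thm:main}. For convex $U$ with $\operatorname{tr}\nabla^2U\le\Upsilon$ we may assume $M\le\Upsilon$ and take $F=\sqrt{M\Upsilon}$. In that case we recover the trace bound of \cite{CG}, up to a logarithmic factor.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:cheeger}}\label{app}

\begin{proof}
(a) The coarea inequality \cite{BH} states that $\int\|\nabla h\|\,\dd\pi\ge\int_0^\infty\pi^+(\{h>t\})\,\dd t$ for every bounded, Lipschitz, $C^1$ function $h\ge0$. Subtract a constant so that $g$ has median $0$, and let $h$ be $\max(g,0)^2$ or $\max(-g,0)^2$. Then $\pi(h>0)\le\frac12$. For $t>0$ we even have $\pi(h>t)<\frac12$, because the open set $\{0<h<t\}$ is nonempty whenever $\{h>t\}$ is. Hence $\int\|\nabla h\|\,\dd\pi\ge\psi\int h\,\dd\pi$. Adding the two cases,
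\[
\psi\|g\|_\pi^2\le2\int|g|\,\|\nabla g\|\,\dd\pi\le2\|g\|_\pi\Big(\int\|\nabla g\|^2\,\dd\pi\Big)^{1/2},
\]
and $\Var_\pi(g)\le\|g\|_\pi^2$.

(b) Let $\mathbf e_1$ be the first coordinate vector. Since $U(x+t\mathbf e_1)\le U(x)+t\,\partial_1U(x)+\frac12Mt^2$,
\[
\int_\R\pi(x+t\mathbf e_1)\,\dd t\ge\pi(x)\int_\R\cosh\big(t\,\partial_1U(x)\big)\,e^{-Mt^2/2}\,\dd t\ge\frac{2\,\pi(x)}{\sqrt M}.
\]
The left side integrates to $1$ over $x_2,\dots,x_d$, so the first coordinate of $X$ has density at most $\sqrt M/2$. The half-space $S=\{x_1\le s\}$ with $\pi(S)=\frac14$ therefore has $\pi^+(S)/\pi(S)\le2\sqrt M$.
\end{proof}

\end{document}
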